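\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumA}{A($k$)}
\newtheorem*{assumB}{B($k$)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\avg}{avg}

\title{Cellwise Calibration and Minimax Limits of\\
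Multicalibration for VC Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the number of observations needed to multicalibrate a
predictor over a fixed infinite family of groups. The known rate $\eps^{-3}$ is
optimal, up to logarithms, for families that grow as the error $\eps$
decreases. We show that it is not optimal for any fixed VC class. If any $r$
groups cut the covariate space into $O(r^k)$ pieces, where $k>1$, then
$O(\eps^{-3+1/(k+1)})$ observations suffice. For every $k\ge1$, this order is
exact, with no logarithmic gap, for halfspaces, balls, and boxes in $\R^k$ and
for $k$ categorical attributes. For the geometric families, only randomized
predictors attain it. Already for thresholds on the line, deterministic
predictors need $\Omega(\eps^{-3}/\log(1/\eps))$ observations, whereas
randomized predictors need $\Theta(\eps^{-5/2})$.
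\end{abstract}

\smallskip
\noindent\textbf{MSC2020 subject classifications:} 62C20, 62G08, 68Q32.

\section{Introduction}
\label{sec:intro}

Multicalibration requires a forecast to be calibrated on every member of a
family of possibly overlapping groups \cite{hkrr}. It is a basic tool for
omniprediction \cite{omni}, inference under unknown covariate shift
\cite{universal}, and group-conditional conformal prediction \cite{batch}.
Let $(X,Y)\sim P$ with $Y\in[0,1]$, and let $\G$ be a family of subsets of the
covariate space, identified with their indicators. A predictor $\rho$ issues a
forecast $V\sim\rho(\cdot\mid X)$, and its multicalibration error is
\begin{equation}
\label{eq:mc}
\MC_{\G}(\rho;P)=\sup_{g\in\G}\sum_v
\bigl|\E[g(X)\one\{V=v\}(Y-v)]\bigr|.
\end{equation}
A learner must make this error at most $\eps$ using $m$ independent
observations. Collina et al.~\cite{clnr} proved that
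$\widetilde\Theta(\eps^{-3})$ observations are necessary and sufficient when
the number of groups may grow polynomially in $1/\eps$, while the exponent is
$2$ for a bounded number of groups. Noarov and Roth~\cite{nr} then attained
$\widetilde O(\eps^{-3})$ with deterministic predictors.

These results do not determine the rate for a fixed infinite family, such as
age intervals, halfspaces, or the categories of a few attributes. A covering
argument extends the upper bound to every VC class. The hard families in the
lower bound, however, become more complex as $\eps$ decreases. For a fixed
family, the largest lower exponent known to us is the value $5/2$ of Gibbs and
Tibshirani~\cite{gt}. What is the correct exponent for a fixed VC class, and
does it depend on whether the predictor may randomize?

The relevant parameter turns out to be the growth of the dual shatter function.
Suppose that any $r$ groups cut the covariate space into $O(r^k)$ pieces, where
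$k>1$. We construct a randomized predictor whose error is of order
\[
m^{-\frac{k+1}{3k+2}}.
\]
Every VC class satisfies this condition for some $k$, so every VC class admits
a polynomial improvement over $m^{-1/3}$. For halfspaces, balls, and boxes in
$\R^k$, and for $k$ categorical attributes, the sample complexity at confidence
$1-\delta$ is
\[
\Theta_k\!\left(\eps^{-3+\frac1{k+1}}+\eps^{-2}\log\frac1\delta\right),
\qquad k\ge1.
\]
The exponents $5/2,\,8/3,\,11/4,\ldots$ lie between the two known regimes. For
the geometric families, deterministic predictors cannot achieve any exponent
below $3$.

Our starting point is the $K$-atom benchmark that Isaev et al.~\cite{isaev}
developed for conformal prediction. They separate calibration from the rest of
the learning problem and show that calibrating one value at each of $K$ atoms
has error of order $\sqrt{K/m}$, with $m$ the effective sample size. An
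atomwise rule gives their upper bound, and a hypercube with a $\chi^2$ Fano
argument gives their lower bound. Their atoms are prescribed and disjoint. We
connect multicalibration over overlapping groups to this benchmark in both
directions, with $K$ determined by the geometry of $\G$.

For the upper bound, rounding forecasts to a grid of mesh $1/K$ ordinarily
leaves a bias of order $1/K$. We partition the covariate space into $K$ cells
and calibrate one additional value in each cell. This single value makes it
possible to round without bias on the cell. A group then sees rounding bias
only where it separates points of a common cell, which reduces the bias to
$K^{-1-1/k}$. For the lower bound, we place $K$ atoms so that a predictor with
smaller error must reveal the atom through its forecast. It must then solve the
$K$-atom calibration problem. Both arguments lead to the balance
$\sqrt{K/m}\asymp K^{-1-1/k}$.

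The paper makes three contributions:
\begin{itemize}
\item a finite-sample bound that separates rounding from calibration, and the
resulting rate for every VC class (Proposition~\ref{prop:oracle} and
Theorem~\ref{thm:upper});
\item a matching high-probability lower bound, which gives the exact sample
complexity of the families above and the worst case over classes of dual VC
dimension $k\ge2$ (Theorem~\ref{thm:lower} and Corollary~\ref{cor:exact});
\item a polynomial separation between randomized and deterministic predictors
(Theorem~\ref{thm:det} and Proposition~\ref{prop:hist}).
\end{itemize}

\section{Related Work}
\label{sec:related}

\paragraph{Sample complexity of multicalibration}
H\'ebert-Johnson et al.~\cite{hkrr} introduced multicalibration and a boosting
algorithm for it. Shabat et al.~\cite{shabat} study uniform convergence of the
calibration error, and Hu and Peale~\cite{hupeale} relate learnability to
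combinatorial dimensions, with polynomial gaps in the accuracy. Online
algorithms \cite{gupta,nrrx} yield the $\widetilde O(\eps^{-3})$ upper bound.
Collina et al.~\cite{clnr} match it using monotone regression functions and a
growing family of groups that represents the signs of the residuals. Our lower
bound uses the same kind of sign representation for a fixed family, and adds a
second, finer scale of perturbations. Gibbs and Tibshirani~\cite{gt} prove a
lower bound of order $m^{-2/5}$ for calibration combined with unbiasedness
against one real-valued weight. This is the closest antecedent of the case
$k=1$ of Theorem~\ref{thm:lower}, and we do not claim that lower exponent as
new.

\paragraph{Deterministic predictors}
Collina et al.\ asked whether optimal sample complexity requires
randomization. Noarov and Roth~\cite{nr} showed that it does not in the regime
of growing families. Okoroafor~\cite{okoroafor} studies sample-optimal
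randomized and deterministic predictors for multi-group learning, where the
objective is a loss on each group. We show that for a fixed family the answer
for multicalibration can be the opposite one.

\paragraph{Calibration on atoms}
Isaev et al.~\cite{isaev} calibrate thresholds of a fixed score under known
covariate shift and do not consider multicalibration. Our cell anchors are the
analogue for means of their atomwise thresholds, and coincide with histogram
estimates. Lemma~\ref{lem:decode} follows their hypercube argument, which
rests on the Varshamov--Gilbert bound and the $\chi^2$ form of Fano's
inequality \cite{guntuboyina}. The new steps are the rounding scheme and the
reductions that force a predictor to distinguish the atoms.

\paragraph{Forecasting and geometric tools}
Our auxiliary forecaster combines Cover's potential \cite{cover} with forecast
hedging \cite{fv,fh}. We convert it to a batch rule by averaging over
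subsamples, as in bagging \cite{breiman} and in Hoeffding's treatment of
$U$-statistics \cite{hoeffding}. The partitions come from Haussler's packing
lemma \cite{haussler,matousek}. Clustering points in a metric induced by
weights on the sets goes back to spanning trees with low crossing number
\cite{cw}.

\section{Multicalibration with Cellwise Anchors}
\label{sec:upper}

Let $\X$ be a measurable space and $P_X$ the law of $X$. We assume that
$\X\in\G$, so \eqref{eq:mc} includes ordinary calibration. To avoid
measurability issues, we also assume that every group is the pointwise limit of
a sequence from a fixed countable subfamily. A \emph{predictor} is a
probability kernel from $\X$ to a finite subset of $[0,1]$. It is
\emph{deterministic} if each $\rho(\cdot\mid x)$ is a point mass. A
\emph{learner} maps the sample, and possibly an independent random seed, to a
predictor. The error \eqref{eq:mc} is evaluated with the sample and seed held
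fixed.

\begin{assumA}
There is a constant $A\ge1$ such that, for all $r\ge1$ and
$g_1,\ldots,g_r\in\G$,
\[
\bigl|\{(g_1(x),\ldots,g_r(x)):x\in\X\}\bigr|\le Ar^k.
\]
\end{assumA}
The dual VC dimension $d^*$ is the largest $r$ for which all $2^r$ patterns can
occur. By Sauer's lemma, A($k$) holds with $k=d^*$ and $A=2^{d^*}$. The usual
VC dimension $d$ satisfies $d^*<2^{d+1}$ and $d<2^{d^*+1}$ \cite{assouad}.
Hence every VC class satisfies A($k$) for some $k$. Conversely, A($k$) gives
$2^{d^*}\le A(d^*)^k$ when $d^*\ge1$, and so bounds $d$ in terms of $A$ and $k$.

\paragraph{Calibration rule}
The rule takes as inputs an integer $K\ge1$, a finite subfamily $\G_0\ni\X$,
and a finite collection $\Part$ of measurable partitions of $\X$, each with at
most $K$ nonempty cells. It uses three independent folds of sizes $n$, $2n$,
and $n$.

\emph{Anchors.} For each $\Pi\in\Part$ and each cell $C_j\in\Pi$, let $c_j$ be
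the mean of the first-fold responses in $C_j$, or zero if there are none. Put
\[
\mathcal V_j=\{0,1/K,\ldots,1\}\cup\{c_j\},
\qquad
\Lambda=\{0,1/n,\ldots,1\}.
\]
For $f\in\Lambda$, let $r_j(f)$ be the point nearest to $f$ among the points of
$\mathcal V_j$ in the closed interval with endpoints $c_j$ and $f$. Thus $r_j$
rounds toward the anchor, and
\begin{equation}
\label{eq:inward}
|f-r_j(f)|\le\min\{1/K,\,|f-c_j|\}.
\end{equation}
Split $C_j\times\Lambda$ into two \emph{half-cells}, according to whether
$f\ge c_j$ or $f<c_j$. A \emph{basic map} $R\colon\X\times\Lambda\to[0,1]$ is
obtained by choosing $\Pi\in\Part$ and, separately on each half-cell, setting
$R(x,f)$ equal either to $r_j(f)$ or to a constant in $\mathcal V_j$.

\emph{Auxiliary forecast.} Let $\Psi$ consist of all functions $s\circ R$,
where $R$ is a basic map and $s\colon[0,1]\to\{-1,1\}$. A fixed partition
involves at most $2K+1$ values and $2K$ half-cells. On each half-cell,
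$s\circ R$ equals $s\circ r_j$, $1$, or $-1$. Therefore
\begin{equation}
\label{eq:psi}
2\le|\Psi|\le|\Part|\,2^{2K+1}3^{2K}.
\end{equation}
Apply Lemma~\ref{lem:forecast} to the second fold. It returns a kernel
$\varphi$ from $\X$ to $\Lambda$ such that, for $F\sim\varphi(\cdot\mid X)$,
the residual $Y-F$ is nearly orthogonal to $g(X)\psi(X,F)$ for all $g\in\G_0$
and $\psi\in\Psi$.

\emph{Selection.} For a basic map $R$, let $\rho_R(\cdot\mid x)$ be the law of
$R(x,F)$ when $F\sim\varphi(\cdot\mid x)$. Return a minimizer $\widehat\rho$ of
$\MC_{\G_0}(\rho;P_n)$ over the convex hull of the predictors $\rho_R$, where
$P_n$ is the empirical law of the third fold.

\paragraph{Rounding within a cell}
A forecast that is constant on a cell and lies off the grid cannot be rounded
to the grid without bias. The next lemma shows that adding the mean of the
forecasts to the grid removes the bias for every forecast distribution.

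\begin{lemma}
\label{lem:round}
Fix a cell $C_j$ and a finite measure $\nu$ on $\Lambda$. There is a kernel $T$
from $\Lambda$ to $\mathcal V_j$ such that
\begin{align}
\sum_{v\in\mathcal V_j}\left|\int T(v\mid f)(f-v)\,d\nu(f)\right|
&\le\left|\int(f-c_j)\,d\nu(f)\right|,
\label{eq:round_bias}\\
\sum_{v\in\mathcal V_j}\int T(v\mid f)\,|f-v|\,d\nu(f)
&\le\frac{2\nu(\Lambda)}K.
\label{eq:round_cost}
\end{align}
On each of the sets $\{f\ge c_j\}$ and $\{f<c_j\}$, the kernel $T$ is a mixture
of $r_j$ and constant maps, with weights that do not depend on $f$.
\end{lemma}
The kernel sends a fraction of the forecasts across the anchor to cancel the
bias on the other side. Appendix~\ref{app:round} contains the proof.

\paragraph{Finite-sample guarantees}
For a probability distribution $\lambda$ on $\G_0$, define the pseudometric
$d_\lambda(x,x')=\lambda\{g:g(x)\ne g(x')\}$, and let $\diam_\lambda$ be the
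corresponding diameter. Set
\begin{equation}
\label{eq:omega}
\omega=\sup_\lambda\min_{\Pi\in\Part}
\sum_{C_j\in\Pi}P_X(C_j)\diam_\lambda(C_j).
\end{equation}

\begin{proposition}
\label{prop:oracle}
Suppose that $\G_0$ has VC dimension at most $d$, where $d\ge1$. There is a
universal constant $C$ such that, for every $P$ and $\delta\in(0,1)$, with
probability at least $1-\delta$,
\begin{equation}
\label{eq:oracle}
\MC_{\G_0}(\widehat\rho;P)\le\frac{2\omega}K
+C\sqrt{\frac{d+K+\log|\Part|+\log(1/\delta)}n}.
\end{equation}
\end{proposition}
The proposition is proved in Appendix~\ref{app:oracle}. The trivial partition
has $\omega\le1$ and recovers the rate $m^{-1/3}$. Under A($k$) with $k>1$, one
can achieve $\omega\lesssim K^{-1/k}$ while keeping $\log|\Part|\lesssim K$.

\begin{theorem}
\label{thm:upper}
Suppose that either $k>1$ and $\G$ satisfies \textup{A($k$)}, or $k=1$ and $\G$
is a family of intervals of $\R$. For every $m\ge1$, there is a learner such
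that, for every $P$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}
\label{eq:upper}
\MC_{\G}(\widehat\rho;P)\le
C\left(m^{-\frac{k+1}{3k+2}}+\sqrt{\frac{\log(1/\delta)}m}\right).
\end{equation}
The constant $C$ depends only on $A$ and $k$, and is universal for intervals.
\end{theorem}
Appendix~\ref{app:upper} constructs the partitions and completes the proof.

\paragraph{Discussion}
No condition is imposed on the covariate law or on the regression function.
Randomization enters twice: Lemma~\ref{lem:round} splits the forecast at a
single covariate value, and the final predictor mixes over partitions. The
second use explains the order of the supremum and the minimum in
\eqref{eq:omega}. Although the mixture can take far more than $K$ values, its
statistical error is at most the average of the errors of its components.

A weight $w\colon\X\to[0,1]$ is an average of the indicators of its superlevel
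sets. Applying the interval case to the covariate $w(X)$ therefore shows that
randomized predictors attain the order $m^{-2/5}$ for the single-weight problem
of \cite{gt}. Our rule is not computationally efficient, and its constants are
not uniform in $k$. Theorem~\ref{thm:upper} is thus consistent with the lower
bound of \cite{clnr} for growing families.

\section{Minimax Limits for Randomized Predictors}
\label{sec:lower}

Proposition~\ref{prop:oracle} pays $\sqrt{K/m}$ for calibrating $K$ values. We
now show that this cost cannot be avoided when the groups can read $k$
coordinates. Write $[q]=\{1,\ldots,q\}$.

\begin{assumB}
For every $q\ge2$, the space $\X$ contains $q^k$ distinct points with
measurable singletons, indexed by $x\in[q]^k$, on which the traces of $\G$
include either all the sets $\{x:x_i\le a\}$ or all the sets $\{x:x_i=a\}$, for
$i\in[k]$ and $a\in[q]$.
\end{assumB}

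\begin{theorem}
\label{thm:lower}
Let $k\ge1$ be an integer and assume \textup{B($k$)}. There is $c_k>0$,
depending only on $k$, such that for every $m\ge1$ and every learner,
\[
\sup_P\PP\left(\MC_{\G}(\widehat\rho;P)\ge c_k\,m^{-\frac{k+1}{3k+2}}\right)
\ge1-\exp\bigl(-m^{\frac k{3k+2}}\bigr).
\]
The supremum may be restricted to laws with $Y\in\{0,1\}$ and a fixed covariate
law known to the learner.
\end{theorem}
The proof appears in Appendix~\ref{app:lower}.

\paragraph{Lower-bound construction}
Let $X$ be uniform on the $N=q^k$ grid points. The reference regression
function increases in steps of $1/(2N)$ along the lexicographic order. Each
alternative adds $0$ or $\xi$ at each atom, where $\xi\asymp1/(qN)$. For any
value $v$, the sign of the residual agrees with the sign of a sum of $k$
univariate functions, and hence with the sign of a bounded linear combination
of $kq$ groups. An error below $\xi/16$ therefore forces most forecasts to lie
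within a fraction of one step of the regression function. Such a forecast
identifies its atom. Ordinary calibration then identifies the alternative,
which is impossible when $\xi$ is a small multiple of $\sqrt{N/m}$.

\paragraph{Exact sample complexity}
Let $m_{\G}(\eps,\delta)$ be the smallest sample size for which some learner
achieves $\MC_{\G}\le\eps$ with probability at least $1-\delta$ under every
$P$. The \emph{attribute family} on $\mathbb N^k$ consists of the sets
$\{x:x_i=a\}$. As agreed above, the whole space is added to each family.

\begin{corollary}
\label{cor:exact}
Let $k\ge1$ be an integer. Let $\G$ be the family of closed halfspaces, closed
Euclidean balls, or closed axis-parallel boxes in $\R^k$, or the attribute
family on $\mathbb N^k$. For all $\eps,\delta\in(0,1/8]$,
\[
m_{\G}(\eps,\delta)\asymp
\eps^{-3+\frac1{k+1}}+\eps^{-2}\log\frac1\delta,
\]
with constants depending only on $k$. For $k\ge2$, this is also the order of
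the supremum of $m_{\G}(\eps,\delta)$ over all families of dual VC dimension at
most $k$.
\end{corollary}
See Appendix~\ref{app:cor} for the proof.

The dependence on the usual VC dimension $d\ge2$ is quite different.
Theorem~\ref{thm:upper} with $k=2^{d+1}-1$ gives the exponent $3-2^{-d-1}$ for
every class of VC dimension at most $d$. In the attribute family with
$k=2^d-2$, each point belongs to only $2^d-1$ groups, so no $d+1$ points are
shattered. The worst-case exponent at VC dimension $d$ therefore lies between
$3-(2^d-1)^{-1}$ and $3-2^{-d-1}$.

\section{Minimax Limits for Deterministic Predictors}
\label{sec:det}

A deterministic predictor must assign all the mass of an atom to one value. It
cannot use the cancellation in Lemma~\ref{lem:round}, and this changes the
exponent.

\begin{theorem}
\label{thm:det}
Let $\X=\R$, and suppose that $\G$ contains all half-lines $(-\infty,t]$. There
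is a universal constant $c>0$ such that, for every $m\ge1$ and every learner
that returns a deterministic predictor,
\[
\sup_P\PP\left(\MC_{\G}(\widehat\rho;P)\ge
\frac c{\{m\log(2m)\}^{1/3}}\right)\ge\frac12.
\]
The same bound holds for halfspaces, balls, and boxes in $\R^k$, for every
$k\ge1$.
\end{theorem}
Appendix~\ref{app:det} gives the proof. The learner may use a random seed;
only its output must be deterministic.

\paragraph{Geometry of the level sets}
We place $N$ atoms on the line, with means generated by an irrational rotation.
Atoms at distance $l$ then have means that differ by at least a constant
multiple of $1/l$. When two atoms share a forecast, either their residuals
differ substantially or many thresholds separate them. We show that an error of
order $1/(N\log N)$ forces most atoms to have their own forecast value. The
learner again faces the calibration problem on $N$ atoms, now with $N$ close to
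$1/\eps$.

For intervals, the anchors alone give a nearly matching upper bound.

\begin{proposition}
\label{prop:hist}
Let $\G$ be a family of intervals of $\R$. For every $m\ge1$, there is a
learner with deterministic output such that, for every $P$ and
$\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\MC_{\G}(\widehat\rho;P)\le
C\left(m^{-1/3}+\sqrt{\frac{\log(1/\delta)}m}\right),
\]
where $C$ is universal.
\end{proposition}
This histogram bound is verified at the end of Appendix~\ref{app:upper}. For
thresholds and intervals at constant confidence, the randomized sample
complexity is thus $\Theta(\eps^{-5/2})$, while the deterministic one lies
between $\Omega(\eps^{-3}/\log(1/\eps))$ and $O(\eps^{-3})$.

\section{Conclusion}
\label{sec:conclusion}

Every fixed VC class can be multicalibrated with polynomially fewer than
$\eps^{-3}$ observations. For halfspaces, balls, boxes, and categorical
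attributes in dimension $k$, the exact exponent is $3-1/(k+1)$. It results from
balancing the cost of calibrating one value per cell against the rounding bias
that a group can detect inside the cells. For the geometric families, every
improvement on the exponent $3$ requires randomized predictions.

Several questions remain. The deterministic bounds differ by a logarithmic
factor. For a general family satisfying A($1$), our argument gives every
exponent above $5/2$, but it gives the endpoint only for intervals. We also do
not characterize the rate of each individual VC class, or give an efficient
algorithm that attains the new rates.

\appendix

\section{Preliminaries on Uniform Deviations and Packings}
\label{app:prelim}

\subsection{Notation and conventions}

We write $Ph=\int h\,dP$, and $P_n$ denotes the empirical law of the fold under
discussion. Expectations involving $(X,Y,F,V)$ refer to a fresh observation,
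with the data fixed. The letter $C$ denotes a constant that may change from
line to line. It is universal unless a dependence is stated. We use the dual
form
\begin{equation}
\label{eq:dual}
\MC_{\G}(\rho;P)=\sup_{g\in\G}\ \sup_{s\colon[0,1]\to\{-1,1\}}
\E[g(X)s(V)(Y-V)].
\end{equation}

Two standard inequalities are needed; see \cite[Chapters~6 and~13]{blm}. If
$\G$ has VC dimension at most $d$, where $d\ge1$, and the $\zeta_i$ are
independent Rademacher signs, then for any $x_1,\ldots,x_n$,
\begin{equation}
\label{eq:dudley}
\E\sup_{g\in\G}\Bigl|\sum_{i=1}^n\zeta_ig(x_i)\Bigr|\le C\sqrt{dn}.
\end{equation}
If $W$ is a function of $n$ independent variables, and changing one of them
changes $W$ by at most $b$, then
\begin{equation}
\label{eq:mcdiarmid}
\E e^{\eta(W-\E W)}\le e^{\eta^2nb^2/8},\qquad\eta\in\R.
\end{equation}

\subsection{Deviation and packing lemmas}

\begin{lemma}
\label{lem:dev}
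Let $\G$ have VC dimension at most $d$, where $d\ge1$. Let $\HC$ be a finite
set of measurable functions from $\X\times[0,1]$ to $[-1,1]$, and put
\[
D=\sup_{g\in\G}\sup_{h\in\conv\HC}|(P_n-P)(gh)|,
\qquad
a=C\sqrt{\frac{d+\log|\HC|}n}.
\]
Then $\E e^{\eta D}\le e^{\eta a+\eta^2/(2n)}$ for all $\eta\ge0$. In
particular, $D\le a+\sqrt{2\log(1/\delta)/n}$ with probability at least
$1-\delta$.
\end{lemma}

\begin{proof}
The supremum over $\conv\HC$ is attained in $\HC$. For one $h\in\HC$,
symmetrization, contraction, and \eqref{eq:dudley} bound the expected supremum
over $g$ by $C\sqrt{d/n}$. This supremum satisfies \eqref{eq:mcdiarmid} with
$b=2/n$, so the maximum over $\HC$ adds at most $\sqrt{2\log|\HC|/n}$ to the
bound on the expectation. Applying \eqref{eq:mcdiarmid} to $D$ gives the moment
bound, and Chernoff's method gives the tail bound.
\end{proof}

We quote the packing lemma of Haussler~\cite{haussler} in the form of
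\cite[Lemma~5.14]{matousek}.

\begin{lemma}
\label{lem:packing}
Let $k>1$ and $A\ge1$. Suppose that $\mathcal U\subseteq\{0,1\}^r$ has at most
$Al^k$ distinct projections onto any $l\ge1$ coordinates. For each integer
$t\in[r]$, every subset of $\mathcal U$ with pairwise Hamming distances greater
than $t$ has at most $C_{A,k}(r/t)^k$ elements.
\end{lemma}

\section{Proofs for the Upper Bounds}

\subsection{The auxiliary forecast}

\begin{lemma}
\label{lem:forecast}
Let $\G_0$ be finite with VC dimension at most $d$, where $d\ge1$. Let $\Psi$
be a finite set of at least two measurable functions from $\X\times\Lambda$ to
$\{-1,1\}$. From $2n$ observations one can construct a kernel $\varphi$ from
$\X$ to $\Lambda$ such that, for every $P$ and $\delta\in(0,1)$, with
probability at least $1-\delta$,
\[
\max_{g\in\G_0}\max_{\psi\in\Psi}
\bigl|\E[g(X)\psi(X,F)(Y-F)]\bigr|
\le C\sqrt{\frac{d+\log|\Psi|+\log(1/\delta)}n},
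\]
where $F\sim\varphi(\cdot\mid X)$.
\end{lemma}

\begin{proof}
\emph{Step 1: forecasting on a fixed list of covariates.}
Fix $x_1,\ldots,x_n$, and set
$\|u\|=\max_{g\in\G_0}|\sum_ig(x_i)u_i|$ for $u\in\R^n$. In round $t$ we choose
a distribution $p_t$ on $\Lambda$, using all the covariates and the earlier
responses $y_1,\ldots,y_{t-1}$. Put
\[
u_t^\psi=\sum_fp_t(f)\psi(x_t,f)(y_t-f)\in[-1,1].
\]
Let $\eta=\sqrt{2\log|\Psi|/n}$, and define
\[
\Phi_t=\sum_{\psi\in\Psi}\E_\zeta
\exp\bigl(\eta\|(u_1^\psi,\ldots,u_t^\psi,\zeta_{t+1},\ldots,\zeta_n)\|\bigr).
\]
Let $U_\psi(a)$ be the summand of $\Phi_t$ with $u_t^\psi$ replaced by $a$. It
is convex in $a$, and $U_\psi(1)/U_\psi(-1)\in[e^{-2\eta},e^{2\eta}]$.
Moreover, $\Phi_{t-1}=\sum_\psi\{U_\psi(1)+U_\psi(-1)\}/2$. Bounding each
$U_\psi$ by its chord on $[-1,1]$ gives
\begin{equation}
\label{eq:chord}
\Phi_t\le\Phi_{t-1}+\sum_fp_t(f)h(f)(y_t-f),
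\qquad
h(f)=\sum_\psi\frac{U_\psi(1)-U_\psi(-1)}2\,\psi(x_t,f).
\end{equation}
The function $h$ is known before $y_t$ is revealed, and
$|h|\le\tanh(\eta)\Phi_{t-1}\le\eta\Phi_{t-1}$.

If $h(0)\le0$, forecast $0$. Otherwise, if $h(1)\ge0$, forecast $1$. In both
cases the sum over $f$ in \eqref{eq:chord} is nonpositive. In the remaining
case, take the first $f_0\in\Lambda$ with $h(f_0)>0\ge h(f_0+1/n)$, and mix
these two grid points so that $\sum_fp_t(f)h(f)=0$. The sum then equals
$\sum_fp_t(f)h(f)(f_0-f)$, which is at most $\eta\Phi_{t-1}/n$. Consequently,
$\Phi_n\le e^\eta\Phi_0$. By \eqref{eq:dudley} and \eqref{eq:mcdiarmid},
$\Phi_0\le|\Psi|\exp(C\eta\sqrt{dn}+\eta^2n/2)$. For every response sequence,
we obtain
\begin{equation}
\label{eq:online}
\max_\psi\|u^\psi\|\le1+C\sqrt{dn}+\sqrt{2n\log|\Psi|}.
\end{equation}

\emph{Step 2: averaging over orderings.}
Let $Z_i=(X_i,Y_i)$, $i\in[2n]$, be the observations. For a permutation
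$\sigma$ of $[2n]$ and $t\in[n]$, run Step~1 on the covariates
\[
X_{\sigma(1)},\ldots,X_{\sigma(t-1)},\ x,\ X_{\sigma(t+1)},\ldots,X_{\sigma(n)}
\]
with responses $Y_{\sigma(1)},\ldots,Y_{\sigma(t-1)}$. Let
$\varphi_{\sigma,t}(\cdot\mid x)$ be the resulting $p_t$, and let $\varphi$ be
the uniform average of these kernels over $(\sigma,t)$. Define
\[
h^\psi_{\sigma,t}(x,y)=\sum_f\varphi_{\sigma,t}(f\mid x)\psi(x,f)(y-f).
\]
Then $\E[g(X)\psi(X,F)(Y-F)]=\avg_{\sigma,t}P(gh^\psi_{\sigma,t})$.

The function $h^\psi_{\sigma,t}$ depends only on the observations with indices
$\sigma(i)$, $i\in[n]\setminus\{t\}$. Let $P_{\sigma,t}$ be the empirical law
of the other $n+1$ observations. When $\sigma$ is uniform and those $n-1$
indices are fixed, $\sigma(t)$ is uniform on the other $n+1$ indices. Hence
\[
\avg_{\sigma,t}P_{\sigma,t}(gh^\psi_{\sigma,t})
=\avg_\sigma\frac1n\sum_{t=1}^n
g(X_{\sigma(t)})h^\psi_{\sigma,t}(Z_{\sigma(t)}).
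\]
For fixed $\sigma$, the number $h^\psi_{\sigma,t}(Z_{\sigma(t)})$ is exactly
$u_t^\psi$ in the run of Step~1 on $Z_{\sigma(1)},\ldots,Z_{\sigma(n)}$. By
\eqref{eq:online}, the last display is at most $C\sqrt{(d+\log|\Psi|)/n}$ in
absolute value, for all $g$ and $\psi$.

Replacing $P_{\sigma,t}$ by $P$ changes it by at most
$\avg_{\sigma,t}D_{\sigma,t}$, where
$D_{\sigma,t}=\max_{g,\psi}|(P_{\sigma,t}-P)(gh^\psi_{\sigma,t})|$. Apply
Lemma~\ref{lem:dev} to each $D_{\sigma,t}$, conditionally on the $n-1$
observations used by $\varphi_{\sigma,t}$. Jensen's inequality gives, for
$\eta'\ge0$,
\[
\E\exp\bigl(\eta'\avg_{\sigma,t}D_{\sigma,t}\bigr)
\le\avg_{\sigma,t}\E e^{\eta'D_{\sigma,t}}
\le\exp\left(C\eta'\sqrt{\frac{d+\log|\Psi|}n}+\frac{\eta'^2}{2n}\right).
\]
Chernoff's method finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}
\label{app:round}

\begin{proof}
Drop the index $j$, and put
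\[
M_+=\int_{f\ge c}(f-c)\,d\nu,\qquad
M_-=\int_{f<c}(c-f)\,d\nu,\qquad
M=\max\{M_+,M_-\}.
\]
If $M=0$, then $\nu$ is concentrated at $c$ and the map $r$ suffices. Assume
$M>0$. For $v\in\mathcal V$, define
\begin{align*}
B_+(v)&=\int_{f\ge c,\ r(f)=v}(f-v)\,d\nu,
&D_+(v)&=\int_{f<c}(v-f)\,d\nu &&(v\ge c),\\
B_-(v)&=\int_{f<c,\ r(f)=v}(v-f)\,d\nu,
&D_-(v)&=\int_{f\ge c}(f-v)\,d\nu &&(v\le c).
\end{align*}
All four integrands are nonnegative. By \eqref{eq:inward},
$\sum_vB_\pm(v)\le M_\pm$, and clearly $D_\pm(v)\ge M_\mp$. Set
\[
a_\pm(v)=\frac{M_\mp}M\,\frac{B_\pm(v)}{D_\pm(v)},
\qquad
\alpha_\pm=\sum_va_\pm(v),
\]
with $a_\pm(v)=0$ when $M_\mp=0$. Then $\alpha_\pm\le M_\pm/M\le1$. The
equations
\[
t_++\alpha_-t_-=1,\qquad t_-+\alpha_+t_+=1
\]
have a solution in $[0,1]^2$. It is $t_\pm=(1-\alpha_\mp)/(1-\alpha_+\alpha_-)$
if $\alpha_+\alpha_-<1$, and $t_\pm=1/2$ otherwise.

Given $f\ge c$, output $r(f)$ with probability $t_+$, and output the constant
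$v\le c$ with probability $t_-a_-(v)$. Given $f<c$, output $r(f)$ with
probability $t_-$, and output the constant $v\ge c$ with probability
$t_+a_+(v)$. This defines a kernel $T$ of the required form.

At a value $v\ge c$, the rounded upper forecasts and the transferred lower
forecasts have total signed bias
\[
t_+\{B_+(v)-a_+(v)D_+(v)\}=t_+B_+(v)(1-M_-/M).
\]
These quantities are nonnegative, and their sum is at most
$M_+(1-M_-/M)=(M_+-M_-)_+$. Symmetrically, the rounded lower forecasts and the
transferred upper forecasts contribute at most $(M_--M_+)_+$ in total absolute
value. Adding the two bounds proves \eqref{eq:round_bias}. Finally,
$a_\pm(v)D_\pm(v)\le B_\pm(v)$, so the left side of \eqref{eq:round_cost} is at
most
\[
2\sum_{v\ge c}B_+(v)+2\sum_{v\le c}B_-(v)
=2\int|f-r(f)|\,d\nu\le\frac{2\nu(\Lambda)}K.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:oracle}}
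\label{app:oracle}

\begin{proof}
\emph{Step 1: the three statistical errors.}
Let $\mathcal R$ be the convex hull of the predictors $\rho_R$, and define
\begin{align*}
\Delta_1&=\max_{\Pi\in\Part}\sum_j\bigl|\E[\one_{C_j}(X)(Y-c_j)]\bigr|,\\
\Delta_2&=\max_{g\in\G_0}\max_{\psi\in\Psi}
\bigl|\E[g(X)\psi(X,F)(Y-F)]\bigr|,\\
\Delta_3&=\sup_{\rho\in\mathcal R}
\bigl|\MC_{\G_0}(\rho;P)-\MC_{\G_0}(\rho;P_n)\bigr|,
\end{align*}
where $\Delta_3$ uses the third fold. We use the identity
\begin{equation}
\label{eq:convex}
y-v=(1-v)y+v(y-1),\qquad v\in[0,1].
\end{equation}

The first-fold empirical mean of $\one_{C_j}(x)(y-c_j)$ is zero. Thus
$\Delta_1$ is a maximum of $(P-P_n)h$ over functions
$h=\sum_j\pm\one_{C_j}(x)(y-c_j)$. By \eqref{eq:convex}, these functions lie in
the convex hull of at most $|\Part|4^K$ data-independent functions, each equal
to one of $\pm y$, $\pm(y-1)$ on every cell. Lemma~\ref{lem:dev} applies to
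$\Delta_1$.

Conditionally on the first fold, Lemma~\ref{lem:forecast} and \eqref{eq:psi}
apply to $\Delta_2$.

Now condition on the first two folds. By \eqref{eq:dual} and linearity in
$\rho$, the error $\Delta_3$ is at most the supremum of $|(P_n-P)(gh_{R,s})|$,
where
\[
h_{R,s}(x,y)=\sum_f\varphi(f\mid x)\,s(R(x,f))\,\{y-R(x,f)\}.
\]
On each half-cell, $s(R)(y-R)$ is either $s(r_j(f))(y-r_j(f))$ or, by
\eqref{eq:convex}, a convex combination of $\pm y$ and $\pm(y-1)$. Hence all
the $h_{R,s}$ lie in the convex hull of at most $|\Part|2^{2K+1}5^{2K}$
functions bounded by one, and Lemma~\ref{lem:dev} applies again. A union bound
shows that, with probability at least $1-\delta$,
\begin{equation}
\label{eq:deltas}
\Delta_1+\Delta_2+\Delta_3\le
C\sqrt{\frac{d+K+\log|\Part|+\log(1/\delta)}n}.
\end{equation}

\emph{Step 2: a comparison predictor for each partition.}
Fix $\Pi\in\Part$. In cell $C_j$, apply Lemma~\ref{lem:round} to
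$\nu_j=\PP(X\in C_j,F\in\cdot)$, and let $V_\Pi$ be the resulting rounded
forecast. Its conditional law given $X$ belongs to $\mathcal R$: choosing the
mixture components independently on the half-cells produces a random basic map.
This predictor depends on $P$ and is used only in the analysis.

Choose a point $z_j$ in each cell. For $g\in\G_0$, let $\bar g=g(z_j)$ on
$C_j$. For any sign function $s$,
\begin{align*}
\E[g\,s(V_\Pi)(Y-V_\Pi)]
&=\E[g\,s(V_\Pi)(Y-F)]+\E[\bar g\,s(V_\Pi)(F-V_\Pi)]\\
&\quad+\E[(g-\bar g)s(V_\Pi)(F-V_\Pi)].
\end{align*}
The first term is an average over basic maps and is at most $\Delta_2$. By
\eqref{eq:round_bias}, the second is at most
\[
\sum_j\bigl|\E[\one_{C_j}(F-c_j)]\bigr|
\le\sum_j\bigl|\E[\one_{C_j}(Y-F)]\bigr|+\Delta_1
\le\Delta_2+\Delta_1.
\]
The last step uses $\X\in\G_0$ and the fact that $\Psi$ contains every sign
function that is constant on the cells of $\Pi$. The third term is at most
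\[
L(\Pi,g)=\E\bigl[|g(X)-\bar g(X)|\,|F-V_\Pi|\bigr].
\]

\emph{Step 3: mixing over partitions.}
For every distribution $\lambda$ on $\G_0$, inequality \eqref{eq:round_cost}
gives
\[
\sum_g\lambda(g)L(\Pi,g)
=\sum_j\E\bigl[\one_{C_j}(X)\,d_\lambda(X,z_j)\,|F-V_\Pi|\bigr]
\le\frac2K\sum_jP_X(C_j)\diam_\lambda(C_j).
\]
By the minimax theorem for the finite matrix $L$, there is a distribution $\pi$
on $\Part$ such that $\sum_\Pi\pi(\Pi)L(\Pi,g)\le2\omega/K$ for every
$g\in\G_0$. Let $\rho^\circ\in\mathcal R$ be the corresponding mixture of the
comparison predictors. Step~2 and \eqref{eq:dual} give
$\MC_{\G_0}(\rho^\circ;P)\le\Delta_1+2\Delta_2+2\omega/K$. Since
$\widehat\rho$ minimizes the empirical error over $\mathcal R$,
\[
\MC_{\G_0}(\widehat\rho;P)\le\MC_{\G_0}(\rho^\circ;P)+2\Delta_3.
\]
Combining this with \eqref{eq:deltas} proves \eqref{eq:oracle}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:upper} and
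Proposition~\ref{prop:hist}}
\label{app:upper}

\begin{lemma}
\label{lem:partitions}
Assume \textup{A($k$)} with $k>1$. For every finite nonempty $\G_0\subseteq\G$
and every $K\ge1$, there is a collection $\Part$ of partitions with at most $K$
cells, not depending on $P$, such that
\[
\omega\le CK^{-1/k},\qquad
\log|\Part|\le CK^{1/k}\log^2(2|\G_0|),
\]
where $C$ depends only on $A$ and $k$.
\end{lemma}

\begin{proof}
Put $\theta=2(C_{A,k}/K)^{1/k}$. If $\theta\ge1$, the trivial partition
suffices. Otherwise, let
\[
M=A|\G_0|^k,\qquad
r=\lceil4\theta^{-1}\log(2M)\rceil,\qquad
t=\lfloor\theta r\rfloor.
\]
Then $1\le\theta r/2\le t\le r$. For each list
$\mathbf g=(g_1,\ldots,g_r)\in\G_0^r$, consider the patterns
$(g_1(x),\ldots,g_r(x))$, and choose a maximal set of patterns with pairwise
Hamming distances greater than $t$. By Lemma~\ref{lem:packing}, this set has at
most $C_{A,k}(2/\theta)^k=K$ elements. Assign each $x$ to a nearest chosen
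pattern, breaking ties in a fixed order. In the resulting partition
$\Pi_{\mathbf g}$, two points of a common cell are separated by at most
$2\theta r$ entries of $\mathbf g$. Let $\Part$ consist of these partitions.
Then $\log|\Part|\le r\log|\G_0|$, which gives the second bound.

Fix $\lambda$, and draw the entries of $\mathbf g$ independently from
$\lambda$. If $d_\lambda(x,x')>4\theta$, Chernoff's bound shows that at most
$2\theta r$ entries separate $x$ from $x'$ with probability at most
$e^{-\theta r/2}\le(2M)^{-2}$. The family $\G_0$ induces at most $M$ patterns
on $\X$, so there are at most $M^2$ pairs to consider. Some list therefore
separates every such pair more than $2\theta r$ times. All cells of its
partition have $d_\lambda$-diameter at most $4\theta$, and hence
$\omega\le4\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since the error is at most one, we may assume $m\ge5$. In the interval case, we
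may also assume that $\G$ contains all intervals, including the empty one. Let
$d\ge1$ bound the VC dimension of $\G$; it depends only on $A$ and $k$, and
equals $2$ for intervals. Put
\[
n=\lfloor m/5\rfloor,\qquad K=\lceil m^{k/(3k+2)}\rceil.
\]
Reserve a preliminary fold of size $n$. Let $\G_0$ contain one representative
of each trace of $\G$ on this fold, with $\X$ representing its own trace.
Sauer's lemma gives $|\G_0|\le(n+1)^d$. Symmetric differences of groups form a
class of VC dimension at most $Cd$. By Lemma~\ref{lem:dev}, with probability at
least $1-\delta/2$,
\[
\Delta_0\coloneqq\sup_{g,g'\in\G}\bigl|(P_n-P)|g-g'|\bigr|
\le C\sqrt{\frac{d+\log(1/\delta)}n}.
\]
Every group differs from its representative on a set of probability at most
$\Delta_0$. Consequently, for every predictor $\rho$,
\begin{equation}
\label{eq:cover}
\MC_{\G}(\rho;P)\le\MC_{\G_0}(\rho;P)+\Delta_0.
\end{equation}

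If $k>1$, take $\Part$ from Lemma~\ref{lem:partitions}. Then
$\omega\le CK^{-1/k}$ and $\log|\Part|\le CK^{1/k}\log^2m\le CK$, with
constants depending on $A$ and $k$. The last inequality holds because
$K^{1-1/k}$ is at least a fixed positive power of $m$.

For intervals, let $J=\lceil K/2\rceil$. Cut the line at the order statistics
of ranks $\lceil in/J\rceil$, $1\le i<J$, in the preliminary fold. The cut
points, taken as singletons, and the open gaps between and beyond them form a
partition with at most $2J-1\le K$ cells. Each gap has empirical mass at most
$1/J$, and so
\begin{equation}
\label{eq:gap}
P_X(C_j)\le2/K+\Delta_0\qquad\text{for every gap }C_j.
\end{equation}
An interval is nonconstant on at most two cells, both of which are gaps.
Therefore $\sum_j\diam_\lambda(C_j)\le2$ for every $\lambda$. Taking $\Part$ to
consist of this one partition gives $\omega\le4/K+2\Delta_0$.

In either case, apply Proposition~\ref{prop:oracle} to $4n$ further
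observations, conditionally on the preliminary fold and with failure
probability $\delta/2$. Together with \eqref{eq:cover}, it gives
\[
\MC_{\G}(\widehat\rho;P)\le
C\left(K^{-1-1/k}+\sqrt{\frac{K+\log(1/\delta)}m}\right).
\]
Our choice of $K$ yields \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hist}]
Use the interval partition above with $K=\lceil m^{1/3}\rceil$, and predict the
anchor $c_j$ throughout $C_j$. For an interval $g$, the sum in \eqref{eq:mc} is
at most $\sum_j|\E[g\one_{C_j}(Y-c_j)]|$. The cells on which $g$ is constant
contribute at most $\Delta_1$. By \eqref{eq:gap}, the others contribute at most
$4/K+2\Delta_0$. The bounds on $\Delta_0$ and $\Delta_1$ give the claim.
\end{proof}

\section{Proofs for the Minimax Limits}

\subsection{Reduction to calibration on atoms}

Let $X$ be uniform on a set $\mathcal S$ of $N$ points. Fix
$\mu_0\colon\mathcal S\to[1/4,3/4]$ and $\xi\in(0,1/4]$. For
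$\tau\in\{0,1\}^{\mathcal S}$, let $P_\tau$ be the law under which $Y$ is
conditionally Bernoulli with mean
\[
\mu_\tau(x)=\mu_0(x)+\xi\tau_x.
\]
Call a predictor \emph{revealing} if there is a map $\widehat x$ from its
values to $\mathcal S$ such that $\PP(\widehat x(V)\ne X)\le1/16$. This
property does not depend on $\tau$.

\begin{lemma}
\label{lem:decode}
Assume $m\xi^2\le3N/256$. Suppose that each possible output $\rho$ of a learner
is revealing whenever $\MC_{\G}(\rho;P_\tau)<\xi/16$ for some $\tau$. Then
there is a $\tau$ such that, under $P_\tau$,
\[
\PP\bigl(\MC_{\G}(\widehat\rho;P_\tau)\ge\xi/16\bigr)\ge1-e^{-N/32}.
\]
\end{lemma}

\begin{proof}
By the Varshamov--Gilbert bound \cite[Lemma~4.7]{massart}, there is a set
$\mathcal T\subseteq\{0,1\}^{\mathcal S}$ with $|\mathcal T|\ge e^{N/8}$ and
pairwise Hamming distances at least $N/4$. We claim that the events
$E_\tau=\{\MC_{\G}(\widehat\rho;P_\tau)<\xi/16\}$, $\tau\in\mathcal T$, are
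disjoint.

Suppose that an output $\rho$ has error below $\xi/16$ under two distinct
vertices $\tau,\tau'\in\mathcal T$. Then $\rho$ is revealing. Put
$u=\tau-\tau'$ and $b_\tau(v)=\E[\one\{V=v\}(\mu_\tau(X)-v)]$. Since $\X\in\G$
and $|u_x|\le1$,
\begin{align*}
\frac\xi8
&>\sum_v|b_\tau(v)-b_{\tau'}(v)|
\ge\sum_vu_{\widehat x(v)}\{b_\tau(v)-b_{\tau'}(v)\}
=\xi\,\E[u_{\widehat x(V)}u_X]\\
&\ge\xi\bigl\{\E u_X^2-2\PP(\widehat x(V)\ne X)\bigr\}
\ge\xi\left(\frac14-\frac18\right).
\end{align*}
This contradiction proves the claim.

Let $\PP_\tau$ be the joint law of the sample and the seed, and let $\PP_0$
correspond to $\tau=0$. Since $\mu_0(1-\mu_0)\ge3/16$, we have
$\chi^2(P_\tau\Vert P_0)\le16\xi^2/3$. Hence
\[
1+\chi^2(\PP_\tau\Vert\PP_0)\le(1+16\xi^2/3)^m\le e^{N/16}.
\]
Cauchy--Schwarz gives $\PP_\tau(E_\tau)\le e^{N/32}\PP_0(E_\tau)^{1/2}$. A
second application of Cauchy--Schwarz, using disjointness, gives
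\[
\frac1{|\mathcal T|}\sum_{\tau\in\mathcal T}\PP_\tau(E_\tau)
\le e^{N/32}|\mathcal T|^{-1/2}\le e^{-N/32}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

\begin{proof}
\emph{Step 1: the hypercube.}
Set
\[
q=\lceil32m^{1/(3k+2)}\rceil,\qquad N=q^k,\qquad
\xi=\frac1{2^{k+4}kqN},
\]
and let $\mathcal S=[q]^k$ be the grid given by B($k$). If $x$ has
lexicographic rank $j\in[N]$, put $\mu_0(x)=1/4+(j-1)/(2N)$. Since
$\xi\le1/(8N)$, every $\mu_\tau$ is strictly increasing in the lexicographic
order. Also, $N/\xi^2=2^{2k+8}k^2q^{3k+2}\ge256m$, so the sample-size condition
of Lemma~\ref{lem:decode} holds.

\emph{Step 2: multicalibration controls the absolute error.}
Fix $\tau$ and a predictor $\rho$. Let $g_{i,a}$, for $i\in[k]$ and $a\in[q]$,
be the groups in B($k$). For a value $v$, define a function $h_v$ on
$\mathcal S$ as follows. If $\mu_\tau>v$ everywhere, let $h_v=1$. Otherwise,
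let $z$ be the lexicographically largest point with $\mu_\tau(z)\le v$, and put
\[
h_v(x)=-1+\sum_{i=1}^k2^{k-i+1}\sgn(x_i-z_i),\qquad\sgn(0)=0.
\]
Each weight in this sum exceeds the total of the later weights by $2$. Thus
$h_v(x)\ge1$ when $x$ follows $z$, and $h_v(x)\le-1$ otherwise. In all cases,
\begin{equation}
\label{eq:certificate}
h_v(x)\{\mu_\tau(x)-v\}\ge|\mu_\tau(x)-v|,\qquad x\in\mathcal S.
\end{equation}

On $\mathcal S$, the function $h_v$ is a linear combination of the $g_{i,a}$
with coefficients of absolute value at most $2^k+1\le2^{k+1}$. This is
immediate if $g_{i,a}=\one\{x_i=a\}$. If $g_{i,a}=\one\{x_i\le a\}$, it follows
from
\[
1=g_{1,q},\qquad
\sgn(x_i-z_i)=g_{i,q}-g_{i,z_i}-g_{i,z_i-1},
\]
where $g_{i,0}=0$. Multiplying \eqref{eq:certificate} by $\one\{V=v\}$, taking
expectations, and summing over $v$ gives
\begin{equation}
\label{eq:l1}
\E|\mu_\tau(X)-V|
\le2^{k+1}\sum_{i,a}\sum_v
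\bigl|\E[g_{i,a}(X)\one\{V=v\}(\mu_\tau(X)-v)]\bigr|
\le2^{k+1}kq\,\MC_{\G}(\rho;P_\tau).
\end{equation}

\emph{Step 3: decoding.}
Let $\widehat x(v)$ minimize $|\mu_0(x)-v|$ over $\mathcal S$. If
$\widehat x(V)\ne X$, then $|V-\mu_0(X)|\ge1/(4N)$, and so
$|V-\mu_\tau(X)|\ge1/(8N)$. When $\MC_{\G}(\rho;P_\tau)<\xi/16$, Markov's
inequality and \eqref{eq:l1} give
\[
\PP(\widehat x(V)\ne X)\le8N\cdot2^{k+1}kq\cdot\frac\xi{16}=\frac1{16}.
\]
Lemma~\ref{lem:decode} therefore applies to every learner. It remains to note
that $N/32\ge m^{k/(3k+2)}$ and
\[
\frac\xi{16}=\frac1{2^{k+8}kq^{k+1}}
\ge\frac{m^{-(k+1)/(3k+2)}}{2^{k+8}k\,33^{k+1}}.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary~\ref{cor:exact}}
\label{app:cor}

\begin{proof}
For $k=1$, the geometric families consist of intervals, and the attribute
family consists of traces of intervals on $\mathbb N$. Let $k\ge2$. Any $r$
polynomials of degree at most two on $\R^k$ realize $O_k(r^k)$ sign patterns
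\cite[Theorem~6.2.1]{lectures}. A halfspace, ball, or box is defined by at most
$2k$ such polynomials, so A($k$) holds. Any $r$ attribute groups induce at most
$(r+1)^k$ patterns, so A($k$) holds for them as well. Families of dual VC
dimension at most $k$ satisfy A($k$) with $A=2^k$. Theorem~\ref{thm:upper} now
gives all the upper bounds.

Halfspaces, boxes, and sufficiently large balls trace the sets $\{x_i\le a\}$
on $[q]^k$. The attribute family traces the sets $\{x_i=a\}$. Its dual VC
dimension is $k$, because among any $k+1$ proper groups two concern the same
attribute and are disjoint. Theorem~\ref{thm:lower} gives a lower bound of
order $\eps^{-(3k+2)/(k+1)}=\eps^{-3+1/(k+1)}$ in each case.

For the confidence term, let $X$ be constant and let $Y$ be Bernoulli with mean
$1/2\pm2\eps$. Since $|\E V-\E Y|\le\MC_{\G}(\rho;P)$, a successful learner
distinguishes the two laws with error probabilities at most $\delta$. Their
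Kullback--Leibler divergence is at most $86\eps^2$. The Bretagnolle--Huber
inequality gives $2\delta\ge\frac12e^{-86m\eps^2}$. Finally,
$\log(1/(4\delta))\ge\frac13\log(1/\delta)$ for $\delta\le1/8$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}
\label{app:det}

\begin{proof}
\emph{Step 1: the hypercube.}
Let $N$ be the smallest integer with $N\ge32$ and $N^3(\log_2N)^2\ge m$. Put
\[
b=\lceil\log_2N\rceil,\qquad\xi=\frac1{1152\,bN}.
\]
Then $m\xi^2\le3N/256$ and $bN\le C\{m\log(2m)\}^{1/3}$. Take $\mathcal S=[N]$
and
\[
\mu_0(i)=\frac14+\frac12\bigl(i\sqrt2-\lfloor i\sqrt2\rfloor\bigr).
\]
If $l\ge1$ and $p$ is the integer nearest to $l\sqrt2$, then
$|l\sqrt2-p|=|2l^2-p^2|/(l\sqrt2+p)\ge1/(4l)$. Since $\xi\le1/(16N)$, every
vertex $\tau$ satisfies
\begin{equation}
\label{eq:rotation}
|\mu_\tau(i)-\mu_\tau(i')|\ge\frac1{8|i-i'|}-\xi\ge\frac1{16|i-i'|},
\qquad i\ne i'.
\end{equation}

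\emph{Step 2: partial sums on a level set.}
Fix $\tau$ and a deterministic predictor $\rho$. Consider a value $v$ taken on
$\mathcal S$, with level set $i_1<\cdots<i_L$. Define
\[
S_0=0,\qquad S_l=\sum_{j\le l}\{\mu_\tau(i_j)-v\},\qquad
\gamma_l=i_{l+1}-i_l\quad(1\le l<L),\qquad\gamma_L=N.
\]
The dependence of these quantities on $v$ is suppressed. For $l<L$, exactly
$\gamma_l$ thresholds $t\in[N]$ satisfy $i_l\le t<i_{l+1}$. For each of them,
the value $v$ contributes $|S_l|/N$ to the error on $(-\infty,t]$. It also
contributes $|S_L|/N$ to the error on the whole space. Add the errors of the
$N$ thresholds and $N$ times the error of the whole space. This gives
\begin{equation}
\label{eq:area}
\sum_v\sum_{l=1}^L\gamma_l|S_l|\le2N^2\MC_{\G}(\rho;P_\tau).
\end{equation}

\emph{Step 3: the cost of sharing a value.}
Suppose that $L\ge2$. Call $l\in[L]$ \emph{large} if $\gamma_l|S_l|\ge1/96$.
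For $1\le l<L$, inequality \eqref{eq:rotation} reads
$|S_{l+1}-2S_l+S_{l-1}|\ge1/(16\gamma_l)$. If such an $l$ is not large, then
\begin{equation}
\label{eq:double}
\max\{|S_{l-1}|,|S_{l+1}|\}\ge\frac1{48\gamma_l}
\ge\max\left\{2|S_l|,\frac1{48N}\right\}.
\end{equation}
Starting from any $l\in[L-1]$, move to a neighbor attaining the maximum on the
left of \eqref{eq:double} until a large index is reached. After $j\ge1$ moves,
the current partial sum has absolute value at least $2^{j-1}/(48N)$. The walk
never reaches $0$, since $S_0=0$. If it reaches $L$, it stops, since
$\gamma_L=N$. After $b$ moves, the partial sum would be at least $1/96$ in
absolute value, so the walk stops within $b$ moves.

Every $l\in[L-1]$ is therefore within distance $b$ of a large index. The number
of large indices is at least $(L-1)/(2b+1)\ge L/(6b)$, and hence
\[
\sum_{l=1}^L\gamma_l|S_l|\ge\frac L{576\,b}.
\]

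\emph{Step 4: decoding.}
Let $N'$ be the number of atoms that share their forecast with another atom. By
Step~3 and \eqref{eq:area},
\[
N'/N\le1152\,bN\,\MC_{\G}(\rho;P_\tau).
\]
If the error is below $\xi/16$, then $N'/N\le1/16$. Choosing $\widehat x(v)$ to
be any atom with forecast $v$ shows that $\rho$ is revealing.
Lemma~\ref{lem:decode} gives error at least
$\xi/16\ge c\{m\log(2m)\}^{-1/3}$ with probability at least
$1-e^{-N/32}>1/2$.

The argument uses only the traces of the half-lines on $[N]$. Halfspaces,
balls, and boxes in $\R^k$ realize these traces on a coordinate axis, which
proves the last assertion.
\end{proof}

\end{document}
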